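\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Iterated outer automorphism groups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the sequence $G$, $\Out(G)$, $\Out(\Out(G)),\dots$ for a finite group $G$. We show that it can be periodic with any given period, that the orders of its terms can increase forever, and that no algorithm decides whether it reaches the trivial group. Each of these statements holds already for center-free supersolvable groups. They follow from a construction that simulates an arbitrary counter machine by repeatedly taking outer automorphism groups.
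\end{abstract}
\maketitle

\section{Introduction}

The automorphism group of a finite group is again a finite group, so the construction may be repeated, and one can ask how the resulting sequence behaves in the long run. For the \emph{automorphism tower} $G,\Aut(G),\Aut^2(G),\dots$ there are strong restrictions. Wielandt \cite{wielandt} proved that it becomes constant if $G$ is center-free, and Hamkins \cite{hamkins} proved that it always terminates if it is continued transfinitely. Thomas \cite[Question 5.2.5]{thomas} asked whether it can be periodic, up to isomorphism, without being constant, and Mak \cite{mak} has recently shown that it cannot.

Here we settle the questions of termination, periodicity and boundedness for the \emph{outer automorphism tower}, defined by $\Out^0(G)=G$ and $\Out^{n+1}(G)=\Out(\Out^n(G))$. In familiar examples this sequence quickly reaches the trivial group: starting from $C_2^3$, for instance, we obtain $\GL_3(2)$, then $C_2$, then $1$. The closest earlier result that we know is Cornulier's theorem, presented by Sambale in \cite{sambale}, that every finite group is the outer automorphism group of a finite group. This extends any outer automorphism tower arbitrarily far backwards, but gives no information about how a tower ends.

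Our first theorem shows that Thomas's question has the opposite answer for outer automorphisms.

\begin{thm}\label{t:periodic} For every $m\geq 1$ there are infinitely many finite groups $G$ such that $\Out^n(G)\cong G$ if and only if $m$ divides $n$.
\end{thm}

The analogue of Wielandt's theorem also fails.

\begin{thm}\label{t:growth} There is a finite group $G$ such that every $\Out^n(G)$ is center-free and $|\Out^{n+1}(G)|>|\Out^n(G)|$ for all $n\geq 0$.
\end{thm}

Thus a tower may reach the trivial group, enter a nontrivial cycle, or grow without bound. There is no effective criterion for which of these occurs.

\begin{thm}\label{t:undecidable} No algorithm decides, from the multiplication table of a finite supersolvable group $G$, whether $\Out^n(G)=1$ for some $n$. The same is true of the question whether the orders $|\Out^n(G)|$ are bounded.
\end{thm}

In particular, when a tower does reach the trivial group, the number of steps is not bounded by any computable function of $|G|$. All three theorems come from the following one. (Counter machines are defined in Section \ref{sec:machines}; we write $c^+$ for the configuration that follows $c$.)

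\begin{thm}\label{t:main} Fix an odd prime $p$ and a counter machine. There are pairwise nonisomorphic finite groups $G_c$, one for each configuration $c$, with the following properties.
\begin{enumerate}
\item If $c$ is not halting then $\Out(G_c)\cong G_{c^+}$.
\item If $c$ is halting then $\Out^2(G_c)=1$.
\item The group $G_c$ is center-free and supersolvable, of order $p^a(p-1)^{13}$. Here $a$ is a strictly increasing function of $(n_1+1)\cdots(n_d+1)$, where $n_1,\dots,n_d$ are the values of the counters in $c$.
\item The multiplication table of $G_c$ is computable from $c$.
\end{enumerate}
\end{thm}

The group $G_c$ is built from a module $X\oplus T$ for a fixed algebra $R$, and its outer automorphism group is built in the same way from the module $\Hom_R(T,X)$. One may think of $T$ as a program and of $X$ as its input. The input contains the configuration $c$ together with a description of $T$, and the program returns the updated input together with the module described. This method of self-reproduction is that of Kleene's recursion theorem \cite{kleene} and von Neumann's automata \cite{vonneumann}. We also use the standard device of encoding linear maps by configurations of subspaces; see Brenner \cite{brenner}.

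Section \ref{sec:prelim} collects the linear algebra that we need. In Section \ref{sec:groups} we attach a group to each $R$-module and find its outer automorphisms, and in Section \ref{sec:modules} we construct the module $T$. Section \ref{sec:machines} expresses one step of a counter machine in linear terms, and the four theorems are proved in Section \ref{sec:towers}.

Throughout, $p$ is an odd prime and $k=\mathbb{F}_p$. Maps are written on the left, and modules are left modules. Vector spaces and modules are finite-dimensional over $k$, apart from free algebras and the modules that appear in the proof of Lemma \ref{l:represent}.

\section{Preliminaries}\label{sec:prelim}

We first recall how linear maps are recorded by subspaces. It will be convenient to allow maps that are only partially defined.

An \emph{$n$-system} is a vector space $V$ with a list of subspaces $K_1(V),\dots,K_n(V)$. A morphism $V\to V'$ is a linear map that sends each $K_i(V)$ into $K_i(V')$. If $\sigma$ is a permutation of $\{1,\dots,n\}$, then $V^\sigma$ is the system on the same space with $K_i(V^\sigma)=K_{\sigma(i)}(V)$.

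Let $F$ be the free associative $k$-algebra on $X_1,\dots,X_s$. A \emph{partial $F$-module} is a vector space $W$ with subspaces $D_j$ and linear maps $X_j:D_j\to W$ for $1\leq j\leq s$. A homomorphism $f:W\to W'$ is a linear map such that $f(D_j)\leq D_j'$ and $fX_j=X_jf$ on $D_j$, for all $j$. An $F$-module is a partial module in which every $D_j$ is $W$.

\begin{defn}\label{d:iota} Let $W$ be a partial $F$-module, and set $D_0=D_{s+1}=W$, $X_0=1$ and $X_{s+1}=0$. The $6$-system $\iota(W)$ consists of all pairs $(a,b)$ of elements of $W^{s+2}$, whose coordinates are indexed by $0,\dots,s+1$, read modulo $s+2$. Its subspaces are given by the conditions
\begin{align*}
K_1&:\ b=0, & K_4&:\ b_j=a_{j-1}\text{ for all }j,\\
K_2&:\ a=0, & K_5&:\ b=0\text{ and }a_j=0\text{ for all }j\neq 0,\\
K_3&:\ b=a, & K_6&:\ a_j\in D_j\text{ and }b_j=X_ja_j\text{ for all }j.
\end{align*}
For a homomorphism $f$, the map $\iota(f)$ applies $f$ to every coordinate.
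\end{defn}

Notice that $K_1\cap K_2=0$, and that the dimension of each $K_i$ is at most half that of $\iota(W)$.

\begin{lem}\label{l:iota} Let $W$ and $W'$ be partial $F$-modules.
\begin{enumerate}
\item The map $f\mapsto\iota(f)$ is an isomorphism from $\Hom(W,W')$ to the space of morphisms $\iota(W)\to\iota(W')$.
\item If $W\neq 0$ and $\iota(W)\cong\iota(W)^\sigma$, then $\sigma=1$.
\end{enumerate}
\end{lem}

\begin{proof} A linear map respects $K_1$, $K_2$ and $K_3$ exactly when it has the form $(a,b)\mapsto(\phi a,\phi b)$. It then respects $K_4$ exactly when $\phi$ commutes with the cyclic shift of coordinates, and $K_5$ exactly when $\phi$ sends the zeroth coordinate subspace into the zeroth coordinate subspace. Together these conditions say that $\phi$ applies a single linear map $f$ to every coordinate. The condition on $K_6$ says that $f$ is a homomorphism, which proves (1).

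For (2), join distinct indices $i$ and $j$ if $K_i\cap K_j\neq0$. We have $K_5\leq K_1$. Coordinate $s+1$ shows that $K_1$ meets $K_6$, coordinate $0$ shows that $K_6$ meets $K_3$, and the constant vectors show that $K_3$ meets $K_4$. If $(a,b)\in K_4\cap K_6$ then $a_{j-1}=X_ja_j$ for all $j$; starting from $X_{s+1}=0$ and going around the cycle gives $a=0$. The remaining intersections are visibly zero. The graph is therefore the path with successive vertices $5,1,6,3,4$, together with the isolated vertex $2$. The permutation $\sigma$ is an automorphism of this graph, and it cannot reverse the path because $\dim K_5<\dim K_4$.
\end{proof}

If $L$ is a matrix over $F$ with $n$ columns and $E$ is an $F$-module, write $\ker_EL$ for the space of columns $e\in E^n$ with $Le=0$. The reason for introducing partial modules is that these spaces can be described using finite-dimensional objects that do not depend on $E$.

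\begin{lem}\label{l:represent} Let $L_0,\dots,L_m$ be matrices over $F$, where $L_v$ has $r_v$ columns, and for $1\leq i\leq m$ let $J_i$ be an $r_i\times r_0$ matrix over $F$. There are partial $F$-modules $W_0,\dots,W_m$ and homomorphisms $f_i:W_i\to W_0$ with the following property. If $E$ is an $F$-module such that $J_i(\ker_EL_0)\leq\ker_EL_i$ for all $i$, then there are isomorphisms $\Hom(W_v,E)\cong\ker_EL_v$ under which composition with $f_i$ becomes multiplication by $J_i$.
\end{lem}

\begin{proof} Append the rows of all the matrices $L_iJ_i$ to $L_0$. This does not change $\ker_EL_0$ for the modules $E$ in question. Let $C_v$ be the quotient of the free module of rows $F^{r_v}$ by the submodule generated by the rows of $L_v$. Evaluation on the standard generators identifies $\Hom_F(C_v,E)$ with $\ker_EL_v$. Right multiplication by $J_i$ induces a homomorphism $f_i:C_i\to C_0$, and composition with $f_i$ corresponds to multiplication by $J_i$.

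Choose $\ell_v$ to be at least the degree of every entry of $L_v$. Let $W_v\leq C_v$ be spanned by the elements $wg$, where $g$ is a standard generator and $w$ is a word of length at most $\ell_v$. Make $W_v$ a partial module by taking $D_j=\{u\in W_v: X_ju\in W_v\}$. If $\phi:W_v\to E$ is a homomorphism, then $\phi(wg)=w\phi(g)$ for all such $w$ and $g$, by induction on the length of $w$. The elements $\phi(g)$ therefore satisfy the defining relations of $C_v$, and $\phi$ extends uniquely to $C_v$. Hence restriction is an isomorphism $\Hom_F(C_v,E)\to\Hom(W_v,E)$. Finally, by taking $\ell_0$ large enough we ensure that $f_i(W_i)\leq W_0$ for all $i$.
\end{proof}

\section{A family of supersolvable groups}\label{sec:groups}

From now on the index $v$ runs over $0,\dots,12$ and the index $i$ over $1,\dots,12$. Let $R$ be the $k$-algebra with basis $\ep_0,\dots,\ep_{12},a_1,\dots,a_{12}$, in which the $\ep_v$ are orthogonal idempotents with sum $1$ and $a_i=\ep_ia_i\ep_0$. An $R$-module $M$ thus consists of thirteen spaces $\ep_vM$ and twelve linear maps $a_i:\ep_0M\to\ep_iM$. A permutation $\sigma$ of $\{1,\dots,12\}$ gives an automorphism of $R$, and we write $M^\sigma$ for the corresponding twist of $M$.

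We regard a $12$-system $V$ as the $R$-module given by the quotient maps $V\to V/K_i(V)$. Morphisms of systems are then the same as $R$-homomorphisms. We regard a $6$-system as a $12$-system by setting $K_7=\dots=K_{12}=V$, so that the last six spaces of the module are zero.

\begin{defn} For an $R$-module $M$, let $G(M)=M\rtimes R^\times$.
\end{defn}

We have $R^\times=A\rtimes D$, where $A$ is the direct product of the groups $A_i=1+ka_i$ of order $p$, and $D\cong(k^\times)^{13}$ consists of the elements $d=\sum_v\delta_v(d)\ep_v$ with $\delta_v(d)\in k^\times$. Thus
\[ |G(M)|=p^{\dim M+12}(p-1)^{13}.\]
The group $D$ acts on $\ep_vM$ by the character $\delta_v$ and on $A_i$ by $\delta_i/\delta_0$. These twenty-five characters are distinct and nontrivial. The series $0\leq\bigoplus_i\ep_iM\leq M\leq MA$ can be refined to a series of normal subgroups of $G(M)$ with factors of order $p$, so $G(M)$ is supersolvable. We also have $\C_{G(M)}(D)=D$, so $G(M)$ is center-free if every $\ep_vM$ is nonzero.

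\begin{prop}\label{p:out} Let $M$ and $M'$ be $R$-modules such that all of the spaces $\ep_vM$ and $\ep_vM'$ have dimension at least $2$.
\begin{enumerate}
\item If $G(M)\cong G(M')$ then $M\cong(M')^\sigma$ for some $\sigma$.
\item If $M\cong M^\sigma$ only for $\sigma=1$, then $\Out(G(M))\cong\Aut_R(M)/k^\times$.
\end{enumerate}
\end{prop}

\begin{proof} The normal Sylow $p$-subgroup $N=MA$ has class at most $2$ and is generated by elements of order $p$, so it has exponent $p$. For a character $\lambda:D\to k^\times$ we may therefore define
\[ N_\lambda=\{n\in N: dnd^{-1}=n^{\lambda(d)}\text{ for all }d\in D\}.\]
Let $1\neq n\in N_\lambda$. If $n\in M$, then $\lambda=\delta_v$ and $n\in\ep_vM$ for some $v$. Otherwise, the image of $n$ in $N/M$ shows that $\lambda=\delta_i/\delta_0$ and $n\in MA_i$ for some $i$. In this case $n$ commutes with $-1\in D$, which inverts $M$ and centralizes $A$, and so $n\in A_i$. Hence the nontrivial sets $N_\lambda$ are precisely the $\ep_vM$ and the $A_i$.

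Let $\alpha:G(M)\to G(M')$ be an isomorphism. By the Schur--Zassenhaus theorem, after composing with an inner automorphism we may assume that $\alpha(D)=D$. Then $\alpha$ sends $N_\lambda$ to the set for $\lambda\alpha^{-1}$ in $G(M')$. Comparing orders, we find a permutation $\sigma$ of $\{0,\dots,12\}$ with $\alpha(\ep_vM)=\ep_{\sigma(v)}M'$ and $\delta_v\alpha^{-1}=\delta_{\sigma(v)}$. Moreover, each $\delta_{\sigma(i)}/\delta_{\sigma(0)}$ is one of the characters $\delta_j/\delta_0$. Thus $0\in\{\sigma(0),\sigma(i)\}$ for every $i$, which forces $\sigma(0)=0$ and $\alpha(A_i)=A_{\sigma(i)}$.

The group $D$ rescales the $A_i$ independently, so after a further inner automorphism we have $\alpha(1+a_i)=1+a_{\sigma(i)}$ for all $i$. Applying $\alpha$ to the action of $1+a_i$ on $M$ gives $\alpha(a_im)=a_{\sigma(i)}\alpha(m)$ for $m\in M$. Since $k$ is a prime field, $\alpha$ is linear on $M$, and (1) follows.

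Under the hypothesis of (2), take $M'=M$. Then $\sigma=1$, so the adjusted map $\alpha$ is the identity on $R^\times$ and an element of $\Aut_R(M)$ on $M$. Conversely, every element of $\Aut_R(M)$ extends to $G(M)$ in this way. Such an automorphism is inner exactly when it is induced by an element of $\C_{G(M)}(R^\times)=\C_D(A)=k^\times$, and this proves (2).
\end{proof}

\section{Modules with prescribed homomorphisms}\label{sec:modules}

In this section we arrange for the group in Proposition \ref{p:out}(2) to be of the form $G(H)$ again. Fix nonzero partial $F$-modules $W_0,\dots,W_{12}$ and homomorphisms $f_i:W_i\to W_0$. For an $F$-module $E$, let $H(E)$ be the $R$-module with $\ep_vH(E)=\Hom(W_v,E)$, on which $a_i$ acts by composition with $f_i$.

\begin{prop}\label{p:T} There is an $R$-module $T=T_0\oplus\dots\oplus T_{12}$, with $\End_R(T_v)=k$ for all $v$, such that:
\begin{enumerate}
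\item all thirteen spaces of every $T_v$ have dimension at least $2$, and $\dim\ep_0T_0>\dim\ep_0T_i$ for all $i$;
\item $T_0\cong T_0^\sigma$ only for $\sigma=1$;
\item there is an isomorphism $\End_R(T)^{\mathrm{op}}\cong R$ such that, for every $F$-module $E$, we have $\Hom_R(T,\iota(E))\cong H(E)$ as $R$-modules;
\item $\Hom_R(\iota(E),T)=0$ for every $F$-module $E$.
\end{enumerate}
\end{prop}

\begin{proof} Each $T_v$ will be a $12$-system. Its first six subspaces will control the maps to $\iota(E)$, and its last six will control the maps between the $T_v$.

Set $P_v=\iota(W_v)$. Write $R$ as a quotient of a free algebra of rank $s'$, with $s'$ so large that $n=2(s'+2)$ is at least the dimension of every $6$-system $P_v$. Regard $R\ep_v$ as a module for this free algebra, and let $B_v=\iota(R\ep_v)$. The space $B_i$ has dimension $n$, and $B_0$ has dimension $13n$. Right multiplication by $a_i$ induces an injective morphism $g_i:B_i\to B_0$. The sum of the images of the $g_i$ is direct and has codimension $n$. By Lemma \ref{l:iota}(1), the only morphisms between the $B_v$ are the scalar multiples of the identity maps and of the $g_i$.

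Choose linear surjections $q_i:B_i\to P_i$. Define $q_0:B_0\to P_0$ on the images of the $g_i$ by
\[ q_0g_i=\iota(f_i)q_i,\]
and on a complement to their sum so as to make it surjective. Let $T_v$ be the space $B_v$ with the subspaces
\[ K_j(T_v)=q_v^{-1}(K_j(P_v)),\qquad K_{j+6}(T_v)=K_j(B_v)\qquad(1\leq j\leq 6).\]
A morphism $T_v\to T_w$ is in particular a morphism $B_v\to B_w$, and each $g_i$ is a morphism $T_i\to T_0$. Hence $\End_R(T_v)=k$ and $\End_R(T)^{\mathrm{op}}\cong R$, with $\ep_v$ corresponding to the projection onto $T_v$ and $a_i$ to $g_i$.

A morphism $T_v\to\iota(E)$ sends $\ker q_v$ into $K_1(\iota(E))\cap K_2(\iota(E))=0$, and the last six subspaces impose no condition on it. These morphisms are therefore exactly the maps $\psi q_v$, where $\psi:P_v\to\iota(E)$ is a morphism of $6$-systems. Lemma \ref{l:iota}(1) and the definition of $q_0$ now give (3). A morphism $\iota(E)\to T_v$ has its image in $K_7(T_v)\cap K_8(T_v)=0$, which gives (4).

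The codimension of each distinguished subspace of $T_v$ is at least $\frac12\dim P_v$ or at least $\frac12\dim B_v$. Since $W_v\neq0$, we obtain (1). In $T_0$, the first six subspaces have codimension at most $n$, while the last six have codimension at least $13n/2$. If $T_0\cong T_0^\sigma$, then $\sigma$ therefore preserves $\{1,\dots,6\}$ and $\{7,\dots,12\}$. It is trivial on the second set by Lemma \ref{l:iota}(2) applied to $B_0$. It is trivial on the first set by the same lemma applied to $P_0$, which is the quotient of $T_0$ by the intersection of its first six subspaces. This proves (2).
\end{proof}

\begin{cor}\label{c:step} Let $T$ be as in Proposition \ref{p:T}, and let $E$ and $E'$ be $F$-modules with $\End_F(E)=\End_F(E')=k$.
\begin{enumerate}
\item If $G(\iota(E)\oplus T)\cong G(\iota(E')\oplus T)$, then $E\cong E'$.
\item We have $\Out(G(\iota(E)\oplus T))\cong G(H(E))$.
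\item We have $\Out(G(T_0))=1$.
\end{enumerate}
\end{cor}

\begin{proof} Set $M=\iota(E)\oplus T$ and $M'=\iota(E')\oplus T$, and suppose that $M\cong(M')^\sigma$. The indecomposable summands of $M$ are $\iota(E)$ and the $T_v$. Among them, only $\iota(E)$ is annihilated by some $\ep_i$, and of the others $T_0$ has the largest zeroth space. The same holds for $M'$. The Krull--Schmidt theorem gives $T_0\cong T_0^\sigma$, so $\sigma=1$, and then it gives $\iota(E)\cong\iota(E')$. Part (1) follows from Proposition \ref{p:out}(1) and Lemma \ref{l:iota}(1).

Taking $E'=E$, we see that Proposition \ref{p:out}(2) applies to $M$. As $\Hom_R(\iota(E),T)=0$, every automorphism of $M$ preserves $\iota(E)$, and acts on it as a scalar. Thus $\Aut_R(M)/k^\times$ is isomorphic to the group of automorphisms that are the identity on $\iota(E)$. This group is
\[ \Hom_R(T,\iota(E))\rtimes\Aut_R(T),\]
where $g\in\Aut_R(T)$ acts by $h\mapsto hg^{-1}$. By Proposition \ref{p:T}(3), the map $g\mapsto g^{-1}$ identifies $\Aut_R(T)$ with $R^\times$, and the displayed group with $H(E)\rtimes R^\times$. This proves (2). Part (3) is immediate from Proposition \ref{p:out}(2).
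\end{proof}

\section{Counter machines}\label{sec:machines}

We now choose the $W_v$ so that $H$ performs one step of a computation and also returns a module stored in its input.

\begin{defn} A \emph{counter machine} with $d$ counters is a finite set of states, one of which is the \emph{halting state}. Every other state $q$ carries an instruction of one of two kinds:
\begin{enumerate}
\item add $1$ to counter $l$ and pass to the state $q'$;
\item if counter $l$ is zero then pass to the state $q'$, and otherwise subtract $1$ from it and pass to the state $q''$.
\end{enumerate}
A \emph{configuration} $c=(q,n_1,\dots,n_d)$ consists of a state and $d$ nonnegative integers. It is \emph{halting} if $q$ is the halting state; otherwise, carrying out the instruction at $q$ yields the configuration $c^+$.
\end{defn}

\begin{thm}[Minsky {\cite[Chapter 14]{minsky}}]\label{t:minsky} There is a counter machine for which no algorithm decides whether a given configuration leads to a halting configuration.
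\end{thm}

Fix a counter machine. By a \emph{memory} we mean a nonzero $R$-module $Z$, together with an idempotent $z\in\End_R(Z)$ and two linear maps $w_1,w_2$ that generate the algebra $\End_k(Z)$. Such a pair always exists, for example the upper and lower shifts with respect to a basis. Let $F$ be the free algebra on the symbols
\[ \ep_0,\dots,\ep_{12},\quad a_1,\dots,a_{12},\quad z,\ w_1,\ w_2,\quad x_l,\ y_l\ (1\leq l\leq d),\quad h_q\ (q\text{ a state}).\]
For a memory $Z$ and a configuration $c=(q,n_1,\dots,n_d)$, define an $F$-module
\[ E(Z,c)=Z\otimes k^{n_1+1}\otimes\dots\otimes k^{n_d+1}\]
as follows. The symbols $\ep_v$, $a_i$, $z$, $w_1$ and $w_2$ act on the factor $Z$ as the maps with those names. The symbols $x_l$ and $y_l$ act on the factor $k^{n_l+1}$, with basis $b_0,\dots,b_{n_l}$, by $x_lb_j=b_{j+1}$ and $y_lb_j=b_{j-1}$, where $b_{-1}=b_{n_l+1}=0$. Finally, $h_q$ acts as the identity and every other $h_{q'}$ acts as zero.

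These operators generate the full matrix algebra on each tensor factor, so $\End_F(E(Z,c))=k$. The isomorphism type of $E(Z,c)$ determines $c$: the state is read from the $h_q$, and $n_l+1$ is the nilpotency index of $x_l$.

The essential feature of the next proposition is that the $W_v$ do not depend on the memory.

\begin{prop}\label{p:program} There are nonzero partial $F$-modules $W_0,\dots,W_{12}$ and homomorphisms $f_i:W_i\to W_0$ such that, for every memory $Z$ and every configuration $c$,
\[ H(E(Z,c))\cong\begin{cases}\iota(E(Z,c^+))\oplus Z&\text{if $c$ is not halting,}\\ zZ&\text{if $c$ is halting.}\end{cases}\]
\end{prop}

\begin{proof} Write $E=E(Z,c)$, and let $E^+$ be $E(Z,c^+)$ if $c$ is not halting and $0$ otherwise. Call a vector space depending on $(Z,c)$ \emph{uniform} if it is given as $eE^r$, where $e$ is a matrix over $F$ that is independent of $(Z,c)$ and always acts as an idempotent on $E^r$. Call a map between uniform spaces \emph{uniform} if it is given by a matrix over $F$ that is independent of $(Z,c)$.

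We first realize $E^+$ as a uniform space on which the generators of $F$ act by uniform maps. The elements $\beta_l=1-x_ly_l$ and $\tau_l=1-y_lx_l$ act on $k^{n_l+1}$ as the projections onto $b_0$ and $b_{n_l}$ respectively. To each branch of each instruction, at a state $q$ and concerning a counter $l$, we attach an $F$-module.
\begin{enumerate}
\item For an addition, take $h_qE\oplus h_q\tau_lE$. Let $x_l$ act by $(u,u')\mapsto(x_lu,\tau_lu)$ and $y_l$ by $(u,u')\mapsto(y_lu+u',0)$.
\item For the branch in which the counter is zero, take $h_q\beta_l\tau_lE$, with $x_l$ and $y_l$ acting as on $E$.
\item For a subtraction, take $h_q(1-\tau_l)E$. Let $x_l$ act as $(1-\tau_l)x_l$, and let $y_l$ act as on $E$.
\end{enumerate}
In each case, if the branch leads to the state $t$, then $h_t$ acts as the identity and the other state symbols act as zero. All remaining generators act in each coordinate as they do on $E$. The resulting module is zero unless the branch is the one taken at $c$, in which case it is isomorphic to $E(Z,c^+)$. (In (1), the second summand supplies the new basis vector $b_{n_l+1}$.) The direct sum over all branches is the required realization of $E^+$.

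Next consider the $R$-module $\iota(E^+)$. In the notation of Definition \ref{d:iota}, its subspaces $K_1,\dots,K_6$ are the kernels of the maps sending $(a,b)$ to
\[ b,\quad a,\quad b-a,\quad (b_j-a_{j-1})_j,\quad (a_1,\dots,a_{s+1},b),\quad (b_j-X_ja_j)_j.\]
Each of these is a surjection onto a direct sum of copies of $E^+$. Hence the thirteen spaces and twelve maps of $\iota(E^+)$ can be taken to be uniform.

To recover the memory, let $h$ be the symbol of the halting state, and put
\[ \pi=\beta_1\cdots\beta_d(1-h+hz).\]
The spaces $\ep_v\pi E$ and the maps $a_i$ between them are uniform. They form an $R$-module isomorphic to $Z$ if $c$ is not halting, and to $zZ$ if it is.

Taking the direct sum, we have realized the right-hand side of the desired isomorphism by uniform spaces $e_vE^{r_v}=\ker_E(1-e_v)$ and uniform maps $J_i$. Lemma \ref{l:represent}, with $L_v=1-e_v$, supplies the $W_v$ and the $f_i$. Taking $Z=R$, $z=1$ and $c$ halting shows that $\Hom(W_v,E)\neq0$ for some $E$, so each $W_v$ is nonzero.
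\end{proof}

\section{Outer automorphism towers}\label{sec:towers}

It remains to store the module $T$ in the memory.

\begin{proof}[Proof of Theorem \ref{t:main}] Take the $W_v$ and $f_i$ from Proposition \ref{p:program}, and let $T$ be the module that Proposition \ref{p:T} attaches to them. No memory has been used in constructing $T$. We may therefore make $T$ itself into a memory, letting $z$ be the projection onto $T_0$ and choosing any suitable $w_1$ and $w_2$. Define
\[ M_c=\iota(E(T,c))\oplus T,\qquad G_c=G(M_c).\]
Since $E(T,c)$ determines $c$, these groups are pairwise nonisomorphic by Corollary \ref{c:step}(1).

By Corollary \ref{c:step}(2) we have $\Out(G_c)\cong G(H(E(T,c)))$. If $c$ is not halting, then $H(E(T,c))\cong M_{c^+}$ by Proposition \ref{p:program}, so $\Out(G_c)\cong G_{c^+}$. If $c$ is halting, then $\Out(G_c)\cong G(T_0)$, and this group has no outer automorphisms by Corollary \ref{c:step}(3). This proves (1) and (2).

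Part (3) follows from the remarks preceding Proposition \ref{p:out}, since the dimension of the $R$-module $\iota(E(T,c))$ is a fixed positive multiple of $(n_1+1)\cdots(n_d+1)$. Finally, the memory $T$ is a fixed finite object, and the matrices defining $M_c$ are written down explicitly from it and from $c$. This gives (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:periodic}] Take a machine with two counters whose nonhalting states are $q_j$ for $j\in\mathbb{Z}/m\mathbb{Z}$. At $q_j$ it tests the first counter, and passes to $q_{j+1}$ in either case. For every $b\geq0$, the configuration $c=(q_0,0,b)$ has period exactly $m$. By Theorem \ref{t:main}, the corresponding groups $G_c$ are pairwise nonisomorphic, and $\Out^n(G_c)\cong G_c$ exactly when $m$ divides $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:growth}] Take a machine with one counter and one nonhalting state $q$, which adds $1$ and returns to $q$. If $G=G_{(q,0)}$ then $\Out^n(G)\cong G_{(q,n)}$ for all $n$, and Theorem \ref{t:main}(3) applies.
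\end{proof}

\begin{proof}[Proof of Theorem \ref{t:undecidable}] Modify the machine of Theorem \ref{t:minsky} by giving it a new counter, which is increased before each of the original instructions. Its halting problem remains undecidable. If a configuration $c$ leads to a halting one, then $\Out^n(G_c)=1$ for all large $n$. If not, then the new counter tends to infinity, and so does $|\Out^n(G_c)|$. Since $G_c$ is computable from $c$, an algorithm for either question would solve the halting problem for this machine.
\end{proof}

\end{document}
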